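# Probabilistic satisfiability over a prescribed DAG: NEXP-completeness and a structural dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bläser, Dörfler, Liśkiewicz and van der Zander studied satisfiability of probabilistic and causal formulas over a prescribed DAG. They left the observational layer with linear terms open and conjectured that it is ∃ℝ^Σ-complete. We prove that it is NEXP-complete, even without addition or summation. We then identify the graph parameter responsible. The problem is in PSPACE when this parameter is bounded, and every graph on which it is large supports the NEXP-hardness reduction. Finally, we prove the conjectured ∃ℝ^Σ-completeness for bounded in-degree, on all three layers of Pearl's hierarchy.

## 1. Introduction

### 1.1 The problem

We follow [BDLZ25]. Fix $c\ge2$ and $\mathit{Val}=\{0,\dots,c-1\}$. Let $G=(V,E)$ be a DAG on $n$ vertices with a topological order $<$. Write $\mathrm{pa}(v)$ for the parents of $v$, and put $\mathrm{pa}[v]=\mathrm{pa}(v)\cup\{v\}$ and $\mathrm{pa}(K)=\bigcup_{v\in K}\mathrm{pa}(v)$.

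As in [BDLZ25], models with a prescribed graph are Markovian. Thus a *model on $G$* consists of mutually independent random functions $f_v:\mathit{Val}^{\mathrm{pa}(v)}\to\mathit{Val}$, with laws $\pi_v$. It defines variables $X_v=f_v(X_{\mathrm{pa}(v)})$. An *intervention* replaces some of the $f_v$ by constants.

There are three layers of events.

1. Boolean formulas in atoms $X_v=a$.
2. Events $[\alpha]\delta$, meaning that the layer-1 event $\delta$ holds under the intervention $\alpha$.
3. Boolean combinations of layer-2 events.

In the arithmetic *base*, terms are single probabilities $P(\delta)$. The arithmetic *lin* also allows addition, and *poly* further allows negation and multiplication. The arithmetics *baseΣ*, *linΣ* and *polyΣ* additionally allow sums $\sum_x$ over dummy values $x\in\mathit{Val}$. We call the five arithmetics other than polyΣ *tame*.

A *formula* is a Boolean combination of inequalities between terms. The problem $\mathrm{SAT}_i^*$ takes a DAG $G$ and a layer-$i$ formula $\varphi$ in arithmetic $*$, and asks whether some model on $G$ satisfies $\varphi$. We write $N$ for the input length. Restrictions on $G$ are treated as promises.

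Σ-ETR is the existential theory of the reals in which terms may also use the operators $\sum_{e=0}^1$. The class ∃ℝ^Σ is its closure under polynomial-time many-one reductions. It is contained in PSPACE [BDLZ24].

### 1.2 Previous results

Without a prescribed graph and without Σ, satisfiability is NP-complete for base and lin, and ∃ℝ-complete for poly [FHM90, MII22]. Its parameterized complexity is studied in [GGW25].

With a prescribed graph, the best results we know are those of [BDLZ25]:

- polyΣ is succ-∃ℝ-complete on all layers.
- baseΣ and linΣ are NEXP-complete on layers 2 and 3. The hardness proof uses both interventions and summation.
- On layer 1, base is ∃ℝ-hard, and baseΣ and linΣ are also $\mathrm{NP}^{\mathrm{PP}}$-hard.

The exact complexity on layer 1 is left open there, with the conjecture that $\mathrm{SAT}_1^{\mathrm{lin}\Sigma}$ is ∃ℝ^Σ-complete.

### 1.3 New results

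**Theorem 1.** For every layer $i$ and every tame arithmetic, $\mathrm{SAT}_i^*$ is NEXP-complete.

So neither interventions nor summation are needed for hardness, and the conjecture is false unless PSPACE = NEXP. Since NP ≠ NEXP, the remark in Appendix A of the full version of [BDLZ25], that a prescribed graph leaves the complexity unchanged in the absence of Σ, does not hold for Markovian models.

Our main result identifies the graphs that cause this hardness. Paths are directed and may consist of one vertex.

**Definition.** A *feed* of $W\subseteq V$ is a family of vertex-disjoint paths ending in $W$, such that no first vertex of a path has a parent on any of the paths. Let $\kappa(W)$ be the largest size of a feed of $W$.

Vertices $u<v$ are *nested* if $\mathrm{pa}[u]\subseteq\mathrm{pa}(v)$. The *recall defect* of $G$ is

$$\rho(G)=\max_{u<v\text{ not nested}}\ \min\{\kappa(\mathrm{pa}(u)),\ \kappa(\mathrm{pa}(v))\},$$

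with $\max\emptyset=0$. A *certificate* for $\rho(G)\ge k$ is a non-nested pair together with feeds of size $k$ of the two parent sets.

**Theorem 2 (main theorem).**

**(a)** For every tame arithmetic, $\mathrm{SAT}_1^*$ is decidable in space $N^{O(\rho(G)+1)}$. For each fixed $k\ge0$, its restriction to $\rho(G)\le k$ is PSPACE-complete.

**(b)** For every $\mathcal L\in\mathrm{NEXP}$ there are a polynomial $p$ and a polynomial-time algorithm with the following property. Given a word $w$ and *any* DAG $G$ with a certificate for $\rho(G)\ge p(|w|)$, it outputs a layer-1 base formula that is satisfiable on $G$ if and only if $w\in\mathcal L$.

Hence the layer-1 problem is in PSPACE on every graph class with bounded $\rho$. It is NEXP-complete on every class in which a graph with a certificate for $\rho\ge k$ can be constructed in time $k^{O(1)}$.

For example, take $k$ roots and two non-adjacent common children. Then $\rho=k$, and the problem is NEXP-complete on this family. Adding one edge between the two children gives $\rho=0$ and puts the problem in PSPACE.

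**Theorem 3.** For every fixed $d\ge0$, every layer and all six arithmetics, $\mathrm{SAT}_i^*$ on DAGs of in-degree at most $d$ is ∃ℝ^Σ-complete.

**Corollary 4.** Let $\mathcal C$ be a class of DAGs that is closed under isomorphism and subgraphs and contains arbitrarily large graphs. Let $d_1\ge d_2$ be the first two entries of a graph's sorted in-degree sequence. For every tame arithmetic, the complexity on $\mathcal C$ is as follows.

| On $\mathcal C$ | Layers 1 and 2 | Layer 3 |
|---|---|---|
| $d_1$ bounded | ∃ℝ^Σ-complete | ∃ℝ^Σ-complete |
| $d_1$ unbounded, $d_2$ bounded | in PSPACE, ∃ℝ^Σ-hard | NEXP-complete |
| $d_2$ unbounded | NEXP-complete | NEXP-complete |

## 2. Preliminaries

**Tables.** Put $p_v(a\mid y)=\Pr[f_v(y)=a]$. We call $p_v$ the *table* of $v$ and $p_v(\cdot\mid y)$ its *row* $y$. A row is *random* if it is not a point mass. Every table arises from some law $\pi_v$, by sampling its rows independently. We have

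$$P(X=x)=\prod_v p_v(x_v\mid x_{\mathrm{pa}(v)}).\tag{1}$$

Under an intervention, the factors of the intervened vertices become point masses. A row $y$ of $v$ is *null* if $P(X_{\mathrm{pa}(v)}=y)=0$. By induction along $<$, changing null rows does not change (1).

Base formulas can say that $\delta$ holds almost surely (a.s.), by $P(\neg\delta)=P(\bot)$. They can therefore say that a variable is a fair bit: it is a.s. in $\{0,1\}$, and $P(X_v=0)=P(X_v=1)$.

**Normal form.** Every tame formula can be written as $\Phi(T_1,\dots,T_m)$ with $m\le N$. Here $\Phi$ is a quantifier-free formula over the reals of polynomial size, and each $T_j$ is a sum of $2^{O(N)}$ probabilities. Without Σ, take the $T_j$ to be the probabilities occurring in the formula. For baseΣ and linΣ, take the sides of its inequalities.

The vector $T=(T_1,\dots,T_m)$ is affine in each law $\pi_v$ separately. On layers 1 and 2 it is also affine in each table separately.

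The next lemma is the usual Carathéodory argument, used for small models in [FHM90].

**Lemma 5.** A satisfiable tame formula has a model in which every $\pi_v$ has support of size at most $m+1$. On layer 1, it also has a model in which every table has at most $m$ random rows.

*Proof.* Consider an affine map from a product of $b$ simplices to $\mathbb R^m$, and choose a point of minimum support in a nonempty fibre. Suppose its support has more than $b+m$ coordinates. Then some nonzero direction on these coordinates preserves the $b$ coordinate sums and the image. Moving along it makes a coordinate vanish, a contradiction.

Apply this to one vertex at a time, keeping $T$ fixed. For $\pi_v$ there is one simplex. For $p_v$ there is one simplex per row. Each row uses at least one coordinate, and each random row at least two. ∎

We use one result from real algebraic geometry.

**Fact 6** ([Ren92, Proposition 4.1], in the form stated in [KP09]). Let $s$ integer polynomials in $\ell$ variables be given in dense representation, with degree at most $d$ and coefficients of at most $b$ bits, where $s,d,b\ge2$. They realize $(sd)^{O(\ell)}$ sign vectors on $\mathbb R^\ell$. These can be enumerated in work space $(\log b)(\ell\log(sd))^{O(1)}$.

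Running through the sign vectors decides any existential sentence built from these polynomials. When applying this to $\Phi$, we introduce a variable and a defining equation for each of its subterms.

## 3. Proof of Theorem 1

**Membership.** By Lemma 5, we may guess $m+1$ functions for each vertex, written out in full. Their probabilities are $n(m+1)$ real unknowns. Each $T_j$ is a polynomial of degree at most $n$ in these unknowns, with coefficients of polynomial bit length, and it can be computed in exponential time.

Fact 6 decides whether valid probabilities satisfying $\Phi(T)$ exist. It uses polynomial work space on an input of exponential length, and hence exponential time. A similar guess-and-solve procedure is used for small models in [BDLZ25].

**Hardness.** We adapt the standard consistency test for multiple provers. The following problem is NEXP-complete [BFL91, oracle satisfiability]. Given a Boolean formula $B$, is there a function $g:\{0,1\}^q\to\{0,1\}$ such that

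$$B(w,a^1,a^2,a^3,g(a^1),g(a^2),g(a^3))$$

holds for all bit strings $w$ of a given length and all $a^1,a^2,a^3\in\{0,1\}^q$?

Take blocks of roots $W,A^1,A^2,A^3$, and vertices $F_1,F_2,F_3$ with $\mathrm{pa}(F_i)=A^i$. Require every root to be a fair bit. Also require that a.s. the $F_i$ are bits and

$$B(W,A^1,A^2,A^3,F_1,F_2,F_3)\ \wedge\ \bigwedge_{i<j}(A^i=A^j\to F_i=F_j).\tag{2}$$

A solution $g$ gives a model with $F_i=g(A^i)$.

Conversely, given a model, let $g_i(a)$ be any value of positive probability in row $a$ of $F_i$. By (1), every assignment of bits to the roots, extended by $F_i=g_i(A^i)$, has positive probability. It therefore satisfies (2). Hence $g_1=g_2=g_3$, and this function is a solution.

The formula is in layer 1 and base, which is contained in every other language. ∎

## 4. Proof of Theorem 2(a)

### 4.1 Feeds bound the support

**Lemma 7.** For all $R,W\subseteq V$ there are $K\subseteq R$ and $C\subseteq V$, each of size at most $\kappa(W)$, such that every path from $R$ to $W$ meets $C\cup\mathrm{pa}(K)$.

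*Proof.* Call a set *linked* in a graph if it is the set of first vertices of a family of disjoint paths to $W$ in that graph. The linked sets are the independent sets of a matroid [Per68].

Start with $K=\emptyset$ and scan $R$ in decreasing order. Add $r$ to $K$ if $K\cup\{r\}$ is linked in $G-\mathrm{pa}(K)$. Every vertex on the witnessing paths is at least $r$, so these paths also avoid $\mathrm{pa}(r)$. Thus $K$ always remains linked in $G-\mathrm{pa}(K)$. The witnessing paths form a feed, so $|K|\le\kappa(W)$.

Let $G'=G-\mathrm{pa}(K)$ for the final $K$. Suppose $K\cup\{r\}$ were linked in $G'$ for some $r\in R\setminus K$. Then $r$ would have been accepted, because the set tested at that time was a subset of $K\cup\{r\}$ and the graph was a supergraph of $G'$.

So $K$ is a maximal linked subset of $R\cap V(G')$ in $G'$. By the matroid property it has maximum size. Menger's theorem gives a set $C$ of size $|K|$ meeting all paths from $R$ to $W$ in $G'$. ∎

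**Lemma 8.** Suppose every table has at most $m$ random rows. Then for every $W\subseteq V$, the vector $X_W$ takes at most

$$\big((mn+1)(cn+1)\big)^{\kappa(W)}$$

values with positive probability.

*Proof.* Let $x$ be a full assignment of positive probability. Let $R$ be the set of vertices $v$ whose row $x_{\mathrm{pa}(v)}$ is random. Take $K$ and $C$ from Lemma 7. Record the pairs $(v,x_{\mathrm{pa}(v)})$ for $v\in K$ and the pairs $(v,x_v)$ for $v\in C$.

There are at most $mn$ random rows in total and $cn$ vertex–value pairs. So the number of possible records is at most the stated bound. It remains to show that the record determines $x_W$.

The record determines $B=C\cup\mathrm{pa}(K)$ and $x_B$. Let $A$ be the set of vertices with a path to $W$ in $G-B$. Then

$$A\cap R=\emptyset,\qquad \mathrm{pa}(A)\subseteq A\cup B,\qquad W\subseteq A\cup B.$$

Proceeding through $A$ in increasing order, we recover each $x_v$ as the unique value allowed by its row. ∎

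### 4.2 The algorithm

Compute $k=\rho(G)$ and all the numbers $\kappa(\mathrm{pa}(v))$ by exhaustive search in polynomial space. Call $v$ *heavy* if $\kappa(\mathrm{pa}(v))>k$, and *light* otherwise. By the definition of $\rho$, the heavy vertices $h_1<\dots<h_r$ satisfy

$$\mathrm{pa}[h_i]\subseteq\mathrm{pa}(h_j)\qquad(i<j).\tag{3}$$

On layer 1 we have $T=\sum_xP(X=x)\,g(x)$, where $g(x)\in\mathbb Z^m$ has entries of $O(N)$ bits and is computable in polynomial space.

**Step 1: the light vertices have few parameters.** Suppose the formula is satisfiable. By Lemmas 5 and 8, it has a model in which each light vertex has at most $((mn+1)(cn+1))^k$ non-null rows.

The algorithm tries all lists of at most that many rows for each light vertex. It fixes the unlisted rows of light vertices to be point masses at $0$. Let $\theta$ be the vector of entries of the listed rows. Its dimension is at most $M=N^{O(k+1)}$, where we take $M\ge N$. Call $\theta$ *valid* if every listed row is a probability distribution.

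Let $\omega_\theta(x)$ be the product of the light factors in (1). It is zero or a monomial in $\theta$ of degree at most $n$.

**Step 2: the heavy vertices contribute a convex set.** A *plan* $\sigma=(\sigma_1,\dots,\sigma_r)$ consists of functions $\sigma_j:\mathit{Val}^{\mathrm{pa}(h_j)}\to\mathit{Val}$. Say that $x$ *follows* $\sigma_j$ if $x_{h_j}=\sigma_j(x_{\mathrm{pa}(h_j)})$. Put

$$T(\theta,\sigma)=\sum_{x\text{ follows }\sigma_1,\dots,\sigma_r}\omega_\theta(x)\,g(x).$$

We claim that, for valid $\theta$, the vectors $T$ obtainable by choosing the heavy tables form exactly

$$\mathcal K_\theta=\operatorname{conv}\{T(\theta,\sigma):\sigma\text{ a plan}\}.$$

This is Kuhn's argument for games with perfect recall [Kuh53]. Given heavy tables, sample all their rows independently. This yields a random plan with $\mathbb E\,T(\theta,\sigma)=T$.

Conversely, take any random plan. Put $q_0=1$ and

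$$q_j(x)=\Pr[x\text{ follows }\sigma_1,\dots,\sigma_j].$$

By (3), $q_j$ depends only on $x_{\mathrm{pa}[h_j]}$, and $q_{j-1}$ depends only on $x_{\mathrm{pa}(h_j)}$. Moreover $\sum_{x_{h_j}}q_j=q_{j-1}$. So $q_j/q_{j-1}$ defines a table for $h_j$, with arbitrary rows where $q_{j-1}=0$. The product of these tables is $q_r$, so they yield $T=\mathbb E\,T(\theta,\sigma)$. This proves the claim.

**Step 3: plans with short names suffice.** A plan has exponential length, so we cannot store one. Instead we name plans by ranks of sign vectors, a device used in [KP09].

Introduce variables $\lambda\in\mathbb R^m$. Given $\sigma_{j+1},\dots,\sigma_r$, define for every row $y$ of $h_j$ and every $a\in\mathit{Val}$ the polynomial

$$Q_{y,a}(\theta,\lambda)=\sum_{\substack{x:\ x_{\mathrm{pa}(h_j)}=y,\ x_{h_j}=a\\ x\text{ follows }\sigma_{j+1},\dots,\sigma_r}}\omega_\theta(x)\,\lambda\cdot g(x).$$

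By (3), for every choice of $\sigma_1,\dots,\sigma_j$,

$$\lambda\cdot T(\theta,\sigma)=\sum_{y\text{ follows }\sigma_1,\dots,\sigma_{j-1}}Q_{y,\sigma_j(y)}(\theta,\lambda).\tag{4}$$

A realizable sign vector of all the differences $Q_{y,a}-Q_{y,b}$ defines a function $\sigma_j$: let $\sigma_j(y)$ be the least $a$ maximizing $Q_{y,a}$. Specify the sign vector by its rank $w_j$ in the enumeration of Fact 6.

Doing this for $j=r,r-1,\dots,1$, a sequence of ranks $w=(w_r,\dots,w_1)$ defines a plan $\sigma^w$. We call $w$ a *name*. Each stage involves $2^{O(N)}$ polynomials of degree at most $n+1$ in $O(M)$ variables. Names therefore have $M^{O(1)}$ bits.

Fix a valid $\theta$ and any $\lambda$. At each stage, choose the sign vector realized at $(\theta,\lambda)$, and call the resulting name $w$. Start from an arbitrary plan and replace its components by those of $\sigma^w$, in the order $r,\dots,1$. By (4), no replacement decreases $\lambda\cdot T$.

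Thus every linear functional attains its maximum over $\mathcal K_\theta$ at a named plan. By separation of convex sets,

$$\mathcal K_\theta=\operatorname{conv}\{T(\theta,\sigma^w):w\text{ a name}\}.$$

**Step 4: the decision.** By Steps 1–3 and Carathéodory's theorem, the formula is satisfiable if and only if, for some row lists and some names $w^0,\dots,w^m$,

$$\exists\theta,\mu:\quad\theta\text{ valid},\quad\mu\ge0,\quad\sum_{i=0}^m\mu_i=1,\quad\Phi\Big(\sum_{i=0}^m\mu_iT(\theta,\sigma^{w^i})\Big).\tag{5}$$

The algorithm tries all lists and names and decides (5) by Fact 6.

It remains to bound the space. Given access to $\sigma_{j+1},\dots,\sigma_r$, any coefficient of $Q_{y,a}$ can be computed in space $M^{O(1)}$ by summing over $x$. Coefficients have $O(N)$ bits, and positions in the dense representation have $M^{O(1)}$ bits. By Fact 6, a value $\sigma_j(y)$ can thus be computed from $w_j$ in space $M^{O(1)}$, with the same access. This also detects ranks that are out of range, which we discard.

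We never store these polynomials or functions, but recompute each requested value recursively. The recursion has depth at most $n$, and the same space bound holds at every level. So the coefficients in (5) are computable in space $M^{O(1)}$. The sentence (5) has $M^{O(1)}$ variables and polynomial degree. The total space is $M^{O(1)}=N^{O(k+1)}$.

### 4.3 PSPACE-hardness for $\rho=0$

Take a quantified Boolean formula $\forall a_1\exists b_1\cdots\forall a_q\exists b_q\,\psi$. Use roots $A_1,\dots,A_q$ and vertices $B_i$ with parents $A_1,\dots,A_i,B_1,\dots,B_{i-1}$. The $B_i$ are pairwise nested and $\kappa(\emptyset)=0$, so $\rho=0$.

Require the $A_i$ to be fair bits, and require that a.s. the $B_i$ are bits and $\psi$ holds. A winning strategy gives a model. Conversely, given a model, choose a value of positive probability in every row of every $B_i$. Every play of the resulting strategy has positive probability, so the strategy wins. ∎

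## 5. Proof of Theorem 2(b)

We first show that one *deterministic* function of independent bits already gives NEXP-hardness. We then use one vertex of a non-nested pair to force the other to behave deterministically.

### 5.1 One deterministic function

Consider independent bits $Y_b$ with $P(\text{all bits are }0)>0$, a condition that a base formula can impose. Their *odds* $o_b=P(Y_b=1)/P(Y_b=0)$ range freely over $[0,\infty)$. Define the *weight* of an event by

$$\operatorname{wt}(\delta)=\frac{P(\delta)}{P(\text{all bits are }0)}=\sum_{y\models\delta}\ \prod_{b:\,y_b=1}o_b.\tag{6}$$

Comparing probabilities is the same as comparing weights. Let $\langle I\rangle$ be the event that exactly the bits in $I$ are $1$. The events $\langle\emptyset\rangle$, $\langle b\rangle$ and $\langle b,b'\rangle$ have weights $1$, $o_b$ and $o_bo_{b'}$, for $b\ne b'$. So base formulas can impose equations between these quantities.

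The problem ONE-FUNCTION takes a layer-1 base formula $\psi$ over bits $Y_1,\dots,Y_k,F$. It asks whether $\psi$ holds for some product distribution $\mu$ of $Y$ and some function $f:\{0,1\}^k\to\{0,1\}$, with $F=f(Y)$. Equation (6) applies to the bits $Y$, with $F$ evaluated as $f(y)$.

**Lemma 9.** ONE-FUNCTION is NEXP-hard.

*Proof.* We reduce from the standard NEXP-complete tiling problem (see [vEB97]). The input is a set $\mathcal T$ of square tiles with coloured sides, a tile $t_0\in\mathcal T$, and $q\ge1$ in unary. Put $L=2^q$. The question is whether the $L\times L$ square has a tiling with matching adjacent sides and with $t_0$ at $(0,0)$.

Identify cell $(i,j)$ with the position $a=i+Lj$, and put $\beta=|\mathcal T|+1$. The bits $Y$ consist of tile bits $B_t$ for $t\in\mathcal T$, position bits $A_0,\dots,A_{2q-1}$, twins $A'_0,\dots,A'_{2q-2}$, and auxiliary bits introduced below. Require $P(\langle\emptyset\rangle)>0$ and

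$$o_{B_t}=1,\qquad o_{A_0}=\operatorname{wt}\Big(\langle\emptyset\rangle\vee\bigvee_t\langle B_t\rangle\Big),\qquad o_{A'_l}=o_{A_l},\qquad o_{A_{l+1}}=o_{A_l}o_{A'_l}.$$

These equations force $o_{A_l}=\beta^{2^l}$.

Write $f(a,t)$ for the value of $f$ when the position bits spell $a$, the bit $B_t$ is $1$, and all other bits are $0$. For a set $I$ of positions and $\mathcal S\subseteq\mathcal T$, put

$$Z(I,\mathcal S)=\sum_{a\in I}\beta^a\sum_{t\in\mathcal S}f(a,t).$$

This is the weight of the following event: $F=1$, the position is in $I$, exactly one tile bit is $1$, its tile is in $\mathcal S$, and all twins and auxiliary bits are $0$. For the sets $I$ used below, this event has a formula of polynomial size.

Require

$$Z(\text{all positions},\mathcal T)=\sum_{a<L^2}\beta^a,\qquad Z(\{0\},\{t_0\})=1.\tag{7}$$

The sum in (7) is the weight of the event that all bits of $Y$ other than the position bits are $0$. For every colour $\gamma$, also require

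$$\begin{aligned}\beta\,Z(\{i<L-1\},\{\text{east}=\gamma\})&=Z(\{i>0\},\{\text{west}=\gamma\}),\\ \beta^L Z(\{j<L-1\},\{\text{north}=\gamma\})&=Z(\{j>0\},\{\text{south}=\gamma\}).\end{aligned}\tag{8}$$

Each equation in (8) has the form $o_{A_l}Z=Z'$ with $l\in\{0,q\}$. Express it using a fresh auxiliary bit $C$, by $o_C=Z$ and $o_Co_{A_l}=Z'$. The quantities $Z(I,\mathcal S)$ do not depend on the auxiliary odds, so this imposes no further restriction.

The digits $\sum_tf(a,t)$ are integers in $\{0,\dots,\beta-1\}$. By uniqueness of base-$\beta$ expansions, (7) says exactly that every position $a$ has a unique tile $t$ with $f(a,t)=1$, and that position $0$ has tile $t_0$. Given this, comparing digits shows that (8) says exactly that adjacent sides match. So the formula is satisfiable if and only if a tiling exists. ∎

Theorem 2(b) follows from Lemma 9 and the next proposition.

**Proposition 10.** Given an instance $\psi$ of ONE-FUNCTION with $k$ input bits, and a DAG $G$ with a certificate for $\rho(G)\ge12k+4$, one can compute in polynomial time a layer-1 base formula that is satisfiable on $G$ if and only if $\psi$ is a yes-instance.

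The proof occupies the rest of this section.

### 5.2 Making the two feeds compatible

**Lemma 11.** From the certificate one can compute in polynomial time vertices $u<v$ and two families $\mathcal P,\mathcal Q$, each consisting of $k$ disjoint paths, ending in $\mathrm{pa}(u)$ and $\mathrm{pa}(v)$ respectively. With $H$ the set of all vertices on these paths, we have $u,v\notin H$, and no first vertex of a path has a parent in $H$. Moreover, one of the following holds.

- **(A)** $u\notin\mathrm{pa}(v)$.
- **(B)** $u\in\mathrm{pa}(v)$, and there is $z\in\mathrm{pa}(u)\setminus\mathrm{pa}(v)$ such that $z\notin H$ and $z$ has no parent in $H$.

Paths of $\mathcal P$ may meet paths of $\mathcal Q$.

*Proof.* Start with the certified pair $u<v$ and its two feeds. If $u\notin\mathrm{pa}(v)$, we are in case (A). Otherwise, since the pair is not nested, there is $z\in\mathrm{pa}(u)\setminus\mathrm{pa}(v)$.

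- Suppose $z$ has parents on at least $6k+2$ paths of one feed. Truncating these paths at such parents gives a feed of $\mathrm{pa}(z)$. Replace $u$ and its feed by $z$ and this feed. We are now in case (A).
- Otherwise, discard from both feeds all paths containing a parent of $z$. We are in case (B).

Both feeds still have at least $6k+2$ paths. No path contains $v$, since all path vertices precede $v$. Discard the paths containing $u$ and, in case (B), those containing $z$. Keep exactly $6k$ paths of each feed.

Name the two feeds $\mathcal A$ and $\mathcal B$ so that the $3k$-th smallest first vertex of $\mathcal A$ is at most that of $\mathcal B$. Keep the $3k$ paths of $\mathcal A$ with the earliest first vertices and the $3k$ paths of $\mathcal B$ with the latest. Let $H_0$ be the set of vertices on these paths. Every first vertex of $\mathcal A$ now precedes every vertex on $\mathcal B$, so it has no parent in $H_0$.

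Form a bipartite graph by joining $A\in\mathcal A$ to $B\in\mathcal B$ when the first vertex of $B$ has a parent on $A$. Take a maximal matching.

If the matching has fewer than $2k$ edges, discard all matched paths. At least $k$ paths remain on each side, and no edges remain. Keep $k$ paths on each side.

Otherwise, for every matched pair $(A,B)$, follow $A$ to a parent of the first vertex of $B$ and continue along $B$. This gives at least $2k$ paths in $G[H_0]$ from first vertices of $\mathcal A$ to the target set of $\mathcal B$. Each vertex lies on at most two of them. Hence every separator of these two sets in $G[H_0]$ has at least $k$ vertices. Menger's theorem gives $k$ disjoint paths between the sets, computable by maximum flow. Use them in place of $\mathcal B$, together with any $k$ paths of $\mathcal A$. All first vertices are now first vertices of $\mathcal A$, which have no parent in $H_0$.

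In both cases, let $\mathcal P$ and $\mathcal Q$ be the resulting families for $u$ and $v$. ∎

### 5.3 Sending the same string to both vertices

Let $s_1,\dots,s_k$ and $s'_1,\dots,s'_k$ be the first vertices of $\mathcal P$ and $\mathcal Q$. Number them so that $s_i=s'_j$ implies $i=j$. Put

$$S=\{s_1,\dots,s_k\},\qquad S'=\{s'_1,\dots,s'_k\}\setminus S.$$

Call the vertices of $H\setminus(S\cup S')$ *relays*. A first vertex has no parent in $H$, so it cannot occur later on another path.

The next lemma is the two-receiver case of the network-coding construction of [J+05].

**Lemma 12.** One can assign to every relay, in polynomial time, a *rule* that copies one parent in $H$ or takes the XOR of two parents in $H$, so that the following holds. If $X_{s_i}=X_{s'_i}=y_i\in\{0,1\}$ for all $i$ and all rules are obeyed, then $y$ can be recovered from $X_{\mathrm{pa}(u)}$, and also from $X_{\mathrm{pa}(v)}$.

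*Proof.* We label each $w\in H$ by a vector $a_w\in\mathbb F_2^k$ such that $X_w=a_w\cdot y$. Label $s_i$ and $s'_i$ by the $i$-th unit vector. Process the relays in increasing order, with this invariant: in each family, the labels of the last labelled vertices of its $k$ paths form a basis.

If $w$ lies on a path of only one family, let it copy its predecessor on that path.

Otherwise, let $a$ and $b$ be the labels of its predecessors in $\mathcal P$ and $\mathcal Q$. Let $U_{\mathcal P}$ and $U_{\mathcal Q}$ be the spans of the other $k-1$ current labels in the two families. Then $a\notin U_{\mathcal P}$ and $b\notin U_{\mathcal Q}$. If $a\notin U_{\mathcal Q}$, use the label $a$. Failing that, if $b\notin U_{\mathcal P}$, use $b$. Otherwise use $a+b$. The chosen label is outside both spans, so the invariant is preserved.

At the end, the last vertices of each family carry a basis. ∎

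### 5.4 The formula

Let $D$ be the event $\bigwedge_i(X_{s_i}=X_{s'_i})$. In case (A), omit all references to $z$ and put $F^*=X_u$. In case (B), put $F^*=X_u\oplus X_z$.

The formula is the conjunction of the following conditions.

1. Almost surely, all variables are bits, all variables outside $H\cup\{u,v,z\}$ are $0$, and all rules are obeyed.
2. For every $s\in S'$ and every assignment $e$ of bits to $\mathrm{pa}(s)\cap\{u,z\}$, we have $P(e\wedge X_s=0)=P(e\wedge X_s=1)$.
3. In case (B), $X_z$ is a fair bit, and $P(X_s=1\wedge X_z=0)=P(X_s=1\wedge X_z=1)$ for every $s\in S$.
4. Almost surely, $D$ implies $X_v=X_u$ in case (A), and $D$ implies $X_v=X_z$ in case (B).
5. The formula $\psi$ holds with each $P(\delta)$ replaced by $P(D\wedge\delta^*)$. Here $\delta^*$ is obtained by substituting $X_{s_i}$ for $Y_i$ and $F^*$ for $F$.

This is a base formula of polynomial size. In both directions we establish

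$$P(D\wedge\delta^*)=2^{-|S'|}P_{\mu,f}(\delta)\qquad\text{for every event }\delta.\tag{9}$$

A base formula only compares single probabilities. So, given (9), condition 5 holds exactly when $(\mu,f)$ satisfies $\psi$.

**Completeness.** Let $(\mu,f)$ satisfy $\psi$. Give $s_i$ the $i$-th marginal of $\mu$ in every row. Make $z$ and the vertices of $S'$ fair in every row. Let the relays obey their rules, and set the vertices outside $H\cup\{u,v,z\}$ to $0$.

The vertices $u$ and $v$ apply the decoders of Lemma 12 to their parents, obtaining strings $\hat y$ and $\hat y'$. The decoders are extended arbitrarily to all rows.

- In case (A), set $X_u=f(\hat y)$ and $X_v=f(\hat y')$.
- In case (B), set $X_u=f(\hat y)\oplus X_z$ and $X_v=f(\hat y')\oplus X_u$.

On $D$, both decoded strings equal $X_S$. Conditions 1–4 and equation (9) follow.

**Soundness.** Take a model satisfying the formula. We first determine its non-null rows.

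By condition 1, all these rows are supported on bits, relays obey their rules, and vertices outside $H\cup\{u,v,z\}$ are constant.

A vertex of $S'$ precedes $v$ and has no parent in $H$. Its only possible non-constant parents are therefore $u$ and $z$. By condition 2, all its non-null rows are fair.

The vertex $z$ precedes $u$ and has no parent in $H$. It thus has a single non-null row, which is fair by condition 3.

A vertex of $S$ precedes $u$, so its only possible non-constant parent is $z$. By condition 3, all its non-null rows are equal. Let $\mu$ be the product of these $k$ distributions.

After changing null rows, we may assume that these descriptions hold in every row.

On $D$, the values on $H$ are determined by $y=X_S$. Write $\zeta,b,b'$ for values of $X_z,X_u,X_v$. On $D$, the row used by $u$ depends only on $(y,\zeta)$, and the row used by $v$ depends only on $(y,b)$, because $z\notin\mathrm{pa}(v)$. Denote these rows by $\alpha$ and $\gamma$.

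In case (A), both rows depend only on $y$, and (1) gives

$$P(D,y,b,b')=2^{-|S'|}\mu(y)\,\alpha(b\mid y)\,\gamma(b'\mid y).$$

Fix $y$ with $\mu(y)>0$. By condition 4, this product vanishes whenever $b\ne b'$. Hence $\alpha(\cdot\mid y)$ is a point mass. Call its value $f(y)$.

In case (B), (1) gives

$$P(D,y,\zeta,b,b')=2^{-|S'|}\mu(y)\cdot\tfrac12\,\alpha(b\mid y,\zeta)\,\gamma(b'\mid y,b).$$

Fix $y$ with $\mu(y)>0$. By condition 4, $\alpha(b\mid y,\zeta)>0$ forces $\gamma(\cdot\mid y,b)$ to be the point mass at $\zeta$. So $\alpha(\cdot\mid y,0)$ and $\alpha(\cdot\mid y,1)$ have disjoint nonempty supports in $\{0,1\}$. Hence there is a bit $f(y)$ such that $\alpha(\cdot\mid y,\zeta)$ is the point mass at $f(y)\oplus\zeta$.

Define $f$ arbitrarily where $\mu(y)=0$. In both cases, $P(D,X_S=y)=2^{-|S'|}\mu(y)$, and $F^*=f(X_S)$ holds a.s. on $D$. This is (9), so $(\mu,f)$ satisfies $\psi$.

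This proves Proposition 10 and Theorem 2(b). ∎

## 6. Proof of Theorem 3

### 6.1 Membership

We translate layer-3 polyΣ formulas into Σ-ETR. Three constructions are available there.

- Subtraction is expressed using a real variable $\eta$ with $\eta+1=0$.
- A Boolean formula in summation bits becomes a $0/1$-valued term of linear size, using $1-t$ for negation and multiplication for conjunction.
- A sum over a set of constant size is expressed with one summation bit per element, multiplying by the indicator that exactly one of these bits is $1$.

Each vertex $v$ has at most $c^{c^d}$ possible functions $f$, which is a constant. Introduce a real variable for each $\pi_v(f)$, and require these to form probability distributions.

If $\delta$ mentions the interventions $\alpha_1,\dots,\alpha_s$, counting the empty one, then

$$P(\delta)=\sum_{(f_v)_{v\in V}}\ \sum_{x^1,\dots,x^s\in\mathit{Val}^V}\chi\cdot\prod_v\pi_v(f_v).$$

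Here $\chi$ is the indicator that each $x^j$ solves the structural equations under $\alpha_j$ and that these solutions make $\delta$ true. Each solution is unique because $G$ is acyclic.

Every structural equation involves a constant number of bits. So $\chi$ is a Boolean formula of polynomial size in the summation bits, including those encoding dummy values that occur in $\delta$. The factor $\pi_v(f_v)$ is a constant-length sum of products of a selector bit and a real variable.

Thus every probability is a Σ-ETR term of polynomial size. The arithmetic operations, sums and Boolean connectives of the input formula translate directly.

### 6.2 Hardness

We reduce Σ-ETR to layer-1 base formulas on the edgeless graph. Require all variables to be bits a.s. and the all-zero assignment to have positive probability. The variables are independent, so (6) applies.

Represent every real variable $y$ as $o_{y^+}-o_{y^-}$, using two reference bits. Every other bit $b$ will be declared positive or negative, with *signed odds* $w_b=o_b$ or $w_b=-o_b$ respectively. Base equations can force $w_b$ to be any of $1$, $-1$, $o_{y^+}$ and $-o_{y^-}$.

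Rename the summation variables so that they are distinct, and give each its own bit, with signed odds $1$. For every occurrence of a subterm $t$ we construct a set $B_t$ of bits and a Boolean formula $\delta_t$. The formula may mention $B_t$ and the bits of the summation variables bound outside $t$. For all values of the latter, we ensure

$$t=\sum_{x\in\{0,1\}^{B_t}}\mathbf 1[\delta_t]\prod_{b\in B_t:\,x_b=1}w_b.\tag{10}$$

Disjoint occurrences receive disjoint sets of bits. The set $B_t$ consists of the bits of the immediate subterms and any bits added below.

- For $0$, $1$ or a summation variable $e$, add no bits, and use $\bot$, $\top$ or "$e=1$" respectively.
- For $-1$, add a bit with signed odds $-1$, and let $\delta_t$ say that it is $1$.
- For a real variable $y$, add two bits with signed odds $o_{y^+}$ and $-o_{y^-}$. Let $\delta_t$ say that exactly one of them is $1$.
- For $t_1t_2$, use $\delta_{t_1}\wedge\delta_{t_2}$.
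- For $\sum_{e=0}^1t_1$, add the bit of $e$, and use $\delta_{t_1}$.
- For $t_1+t_2$, add a bit $s$ with signed odds $1$, and use
$$(s=0\wedge\delta_{t_1}\wedge B_{t_2}=\mathbf 0)\ \vee\ (s=1\wedge\delta_{t_2}\wedge B_{t_1}=\mathbf 0).$$

Equation (10) follows by induction. Each subformula is used once, and each step adds a linear number of symbols. So the total size is polynomial.

Consider a comparison $t_1\le t_2$ of the input sentence, and put $t=t_1+(-1)t_2$. Let $\delta^+$ say that $\delta_t$ holds, all bits outside $B_t$ are $0$, and an even number of negative bits are $1$. Define $\delta^-$ in the same way with "odd". Parity has Boolean formulas of quadratic size. By (6) and (10),

$$t=\operatorname{wt}(\delta^+)-\operatorname{wt}(\delta^-).$$

Replace the comparison by $P(\delta^+)\le P(\delta^-)$, and treat $<$ and $=$ likewise. Conjoin all the equations for the odds.

The reference odds are unrestricted nonnegative reals, and they determine all the other odds. So the resulting formula is satisfiable if and only if the Σ-ETR sentence is true. ∎

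## 7. Proof of Corollary 4

The class $\mathcal C$ contains all edgeless graphs. Theorem 3 therefore gives the first row, and ∃ℝ^Σ-hardness throughout. Theorem 1 gives all the NEXP upper bounds.

**The case of unbounded $d_2$.** Take two vertices of in-degree at least $2k+1$. We can choose disjoint sets of $k$ parents for them that avoid both vertices. So $\mathcal C$ contains the disjoint union of two in-stars with $k$ leaves each. This graph has $\rho=k$, and Theorem 2(b) applies.

**The case of unbounded $d_1$, on layer 3.** The class contains every graph consisting of one in-star and isolated vertices. Modify the reduction of Section 3 to use a single vertex $F$ with parents $A^1,A^2,A^3$. Let $F_i$ denote the value of $F$ under the intervention that sets the two blocks $A^j$, $j\ne i$, to zero. Then (2) is a layer-3 event.

A solution $g$ gives a model with $F=g(A^1\oplus A^2\oplus A^3)$. Conversely, given a model, fix a function $f$ in the support of $\pi_F$, and put

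$$g_1(a)=f(a,0,0),\qquad g_2(a)=f(0,a,0),\qquad g_3(a)=f(0,0,a).$$

By independence, $f$ occurs together with every assignment of bits to the roots with positive probability. So (2) shows that $g_1=g_2=g_3$ is a solution.

**The case of bounded $d_2$, on layers 1 and 2.** Let $h$ be a vertex of largest in-degree. Let $\theta$ consist of all entries of the other tables; there are polynomially many. By (1) and its interventional version,

$$T=T^0(\theta)+\sum_{y,a}p_h(a\mid y)\,T^{y,a}(\theta).$$

Here $T^0$ and $T^{y,a}$ are vectors of polynomials of degree at most $n$. Their coefficients have polynomial bit length and are computable in polynomial space.

For fixed $\theta$, the achievable vectors form the convex hull of those given by deterministic tables for $h$. Steps 3 and 4 of Section 4.2 now apply with $r=1$ and $Q_{y,a}=\lambda\cdot T^{y,a}(\theta)$. Equation (4) only gains the term $\lambda\cdot T^0(\theta)$, which does not depend on the plan. The algorithm runs in polynomial space. ∎

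We do not determine the exact complexity of this last case between ∃ℝ^Σ and PSPACE. For classes on which $\rho$ is unbounded but grows subpolynomially, Theorem 2 gives quantitative bounds rather than a completeness result.

## References

- [BDLZ24] M. Bläser, J. Dörfler, M. Liśkiewicz, B. van der Zander. The existential theory of the reals with summation operators. ISAAC 2024. arXiv:2405.04697.
- [BDLZ25] M. Bläser, J. Dörfler, M. Liśkiewicz, B. van der Zander. Probabilistic and causal satisfiability: constraining the model. ICALP 2025. Full version: arXiv:2504.19944.
- [BFL91] L. Babai, L. Fortnow, C. Lund. Non-deterministic exponential time has two-prover interactive protocols. *Computational Complexity* 1, 1991.
- [FHM90] R. Fagin, J. Halpern, N. Megiddo. A logic for reasoning about probabilities. *Information and Computation* 87, 1990.
- [GGW25] R. Ganian, M. Gründel, S. Wietheger. Gateways to tractability for satisfiability in Pearl's causal hierarchy. arXiv:2511.08091.
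- [J+05] S. Jaggi, P. Sanders, P. Chou, M. Effros, S. Egner, K. Jain, L. Tolhuizen. Polynomial time algorithms for multicast network code construction. *IEEE Transactions on Information Theory* 51, 2005.
- [KP09] P. Koiran, S. Perifel. VPSPACE and a transfer theorem over the reals. *Computational Complexity* 18, 2009. arXiv:cs/0610009.
- [Kuh53] H. Kuhn. Extensive games and the problem of information. *Contributions to the Theory of Games II*, 1953.
- [MII22] M. Mossé, D. Ibeling, T. Icard. Is causal reasoning harder than probabilistic reasoning? *Review of Symbolic Logic*, published online 2022.
- [Per68] H. Perfect. Applications of Menger's graph theorem. *Journal of Mathematical Analysis and Applications* 22, 1968.
- [Ren92] J. Renegar. On the computational complexity and geometry of the first-order theory of the reals, Part I. *Journal of Symbolic Computation* 13, 1992.
- [vEB97] P. van Emde Boas. The convenience of tilings. In *Complexity, Logic, and Recursion Theory*, 1997.
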